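\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand\R{\mathbb{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\FF{\mathcal{F}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\CC{\mathcal{C}}
\newcommand\e{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\p{\partial}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Two-solitons with logarithmic distance]{A short construction of two-solitons with logarithmic distance for the gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
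For the generalized Korteweg--de Vries equation
\[\p_t u+\p_x(\p_x^2u+|u|^{p-1}u)=0,\qquad p>2\text{ an integer},\quad p\neq5,\]
T.~V.~Nguyen constructed a solution which converges in $H^1$ to a pair of solitons with the same speed, at distance $2\log(ct)$ from each other. We give a short proof of this theorem, with the rate of convergence $t^{-1/5}$. The approximate solution is explicit and depends only on the two positions. The remainder is bounded by means of the conservation laws and of the energy of the limiting two-body system, written in corrected variables due to Jendrej. The proof needs no interaction profile, no weighted energy and, for $p<5$, no topological argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $p\geq3$ be an integer, $f(s)=|s|^{p-1}s$ and $F(s)=|s|^{p+1}/(p+1)$. This paper is about the generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}
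\p_tu+\p_x\big(\p_x^2u+f(u)\big)=0,\qquad t,x\in\R .
\end{equation}
We use the Cauchy theory of Kenig, Ponce and Vega \cite{KPV} in the following form.\footnote{It is obtained by contraction in the norm
$\|u\|_X=\|u\|_{L^\infty_tH^1_x}+\|\p_xu\|_{L^4_tL^\infty_x}+\|\p_x^2u\|_{L^\infty_xL^2_t}+\|u\|_{L^4_xL^\infty_t}$.
The linear estimates of \cite{KPV} give $\|e^{-t\p_x^3}u_0\|_X\lesssim\|u_0\|_{H^1}$. By H\"older's inequality, $u\mapsto\p_xf(u)$ is Lipschitz from bounded sets of $X$ to $L^2_tH^1_x$, whatever the parity of $p$.}
For each $K>0$ there is $\tau>0$ such that any datum with $\|u_0\|_{H^1}\leq K$ generates a solution $u\in\CC([-\tau,\tau],H^1)$. This solution is unique in a suitable class, depends continuously on $u_0$, and satisfies
\begin{equation}\label{strich}
\|\p_xu\|_{L^4([-\tau,\tau],L^\infty)}\leq C(K).
\end{equation}
In particular, a solution can be continued as long as it is bounded in $H^1$. The flow preserves the mass and the energy,
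\[M(u)=\int u^2,\qquad E(u)=\int\Big(\frac12(\p_xu)^2-F(u)\Big).\]
The soliton of speed one is $Q(x-t)$, where
\[Q(x)=\bigg(\frac{p+1}{2\cosh^2\big(\frac{p-1}2x\big)}\bigg)^{\frac1{p-1}},\qquad Q''-Q+f(Q)=0 .\]
It is stable in the sub-critical cases $p<5$ and unstable in the super-critical cases $p>5$, see \cite{We86,PW}.

\subsection{Main result}
We give a new proof of the following theorem of Nguyen \cite{Ng}.

\begin{theorem*}[Two-solitons with logarithmic distance]
Let $p>2$ be an integer different from $5$. Set $\sigma=-1$ if $p<5$, $\sigma=1$ if $p>5$, and
\begin{equation}\label{c}
c=\sqrt{\frac{8(p-1)}{|5-p|}}\,(2p+2)^{\frac1{p-1}}\|Q\|_{L^2}^{-1}.
\end{equation}
Then, for some $t_0,C>0$, equation \eqref{gkdv} has a solution $u\in\CC([t_0,+\infty),H^1)$ such that
\[\big\|u(t)-Q(\cdot-t-\log(ct))-\sigma Q(\cdot-t+\log(ct))\big\|_{H^1}\leq Ct^{-1/5}\qquad\text{for all }t\geq t_0 .\]
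\end{theorem*}

The statement in \cite{Ng} is that this norm tends to zero, and the proof there gives the rate $t^{-1/16}$. For $p=3$, such solutions had been found by inverse scattering \cite{WO}. Jendrej \cite{Je} later showed that, in the unstable case, the sign and the distance above are the only possible ones for a pure two-soliton with equal limiting speeds. Related constructions, all based on refined approximate solutions, have been carried out for nonlocal dispersion \cite{EV,LW} and for three solitons when $p=5$ \cite{LY}.

The proof in \cite{Ng} modulates two positions and two scales. It cancels the interaction by means of two non-decaying profiles, which have to be constructed and then truncated. It estimates the remainder by differentiating an energy with two weights, and it adjusts the distance by a shooting argument. Here only the positions are modulated, and the profiles, the weighted energy and the shooting on the distance all disappear.

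The idea is as follows. Formally, the distance $z$ between the solitons and their speeds $1\pm\mu$ obey
\begin{equation}\label{ode}
\dot z=2\mu,\qquad\dot\mu=-c^2e^{-z},
\end{equation}
and we look for the orbit on which the first integral $\mu^2-c^2e^{-z}$ vanishes. We therefore put the value $\mu=ce^{-z/2}$ into the ansatz. The conservation laws then control the remainder $\e$, apart from one scalar product and, if $p>5$, the exponential modes. This scalar product is measured by the first integral of \eqref{ode}. After an explicit correction of $z$ and of $\mu$, the first integral is conserved accurately enough to close the estimate of $\e$.

\begin{remark}
The closest earlier work is \cite{Je}, from which we take the two corrections (Lemma~\ref{lem:corr}). There they serve to describe a given solution, and the remainder is controlled only in the unstable case. The quadratic correction of the momentum goes back to Rapha\"el and Szeftel \cite{RS}, and the correction of the position by a primitive of $\Lambda Q$ appears in Martel and Merle \cite[Section 5.1]{MM}. Jendrej and Lawrie \cite{JL} used corrected momenta to construct kink clusters, and terms linear in the remainder are added to the energy in \cite{MN,EV}. What we add is that, backward in time and in both the stable and the unstable case, the two corrections replace the refined ansatz and the weighted energy altogether (Proposition~\ref{prop:energy}).
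\end{remark}

\begin{remark}
The other ingredients are classical. The compactness scheme is that of Merle \cite{Me} and Martel \cite{Ma}. For $p>5$ we use, as does \cite{Ng}, the topological argument of C\^ote, Martel and Merle \cite{CMM}. Stopping at an exit time and then translating time is a familiar device, see for instance \cite{Co}. Computing the force as a flux at the midpoint is an idea of Manton \cite{Man}. The results quoted without proof are the Cauchy theory above, the one-soliton facts \eqref{Z}--\eqref{coer} below, and Brouwer's theorem.
\end{remark}

Section~\ref{s:app} introduces the approximate solution and the decomposition around it. Section~\ref{s:uni} contains the backward estimates, first for $p<5$ and then for $p>5$. In Section~\ref{s:con} we pass to the limit.

\subsection{Notation and identities on solitons}
We write $\la\cdot,\cdot\ra$ for the scalar product of $L^2(\R)$ and for the duality which extends it. A dot is a time derivative. A prime is a space derivative, except on $f$. Implicit constants depend only on $p$, except in Lemma~\ref{lem:weak}. Since $p\geq3$, the function $f''$ is locally Lipschitz and $f'(0)=f''(0)=0$.

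With $c_Q=(2p+2)^{1/(p-1)}$, the formula for $Q$ gives
\begin{equation}\label{asy}
Q(x)=c_Qe^{-x}+O(e^{-2x}),\qquad Q'(x)=-c_Qe^{-x}+O(e^{-2x})\qquad\text{as }x\to+\infty .
\end{equation}
Let $L=-\p_x^2+1-f'(Q)$ and $\Lambda Q=\frac1{p-1}Q+\frac12xQ'$. Then
\begin{equation}\label{id}
LQ'=0,\qquad L\Lambda Q=-Q,\qquad\kappa:=\la Q,\Lambda Q\ra=\frac{5-p}{4(p-1)}\|Q\|_{L^2}^2 .
\end{equation}
The values of $\sigma$ and $c$ enter the proof only through the relation
\begin{equation}\label{kc}
\kappa c^2=-2\sigma c_Q^2 .
\end{equation}

If $p>5$, there are $e_0>0$ and nonzero Schwartz functions $Z^\pm$ such that
\begin{equation}\label{Z}
L\p_xZ^\pm=\pm e_0Z^\pm ,
\end{equation}
see \cite{PW} and \cite[Section 2.1]{CMM}. Set $\ZZ=\{Q,Q'\}$ if $p<5$ and $\ZZ=\{Q,Q',Z^+,Z^-\}$ if $p>5$. By \cite{We85,We86} for $p<5$ and \cite[Lemma 1]{CMM} for $p>5$, there is $\lambda>0$ such that
\begin{equation}\label{coer}
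\la Lv,v\ra\geq\lambda\|v\|_{H^1}^2-\frac1\lambda\sum_{g\in\ZZ}\la v,g\ra^2\qquad\text{for all }v\in H^1 .
\end{equation}
From \eqref{Z} and $LQ'=0$ we get $\la Q',Z^\pm\ra=0$. The family $\ZZ$ is linearly independent, because $Q,Z^+,Z^-$ are eigenfunctions of $L\p_x$ with distinct eigenvalues and are all orthogonal to $Q'$.

Finally we recall Kato's identity \cite{Ka}. Suppose that $\p_tv+v'''=(Av)'+h$, where $v$ and $A-1$ are continuous in time with values in $H^1$, and $h$ with values in $L^2$. If $\phi$, $\p_t\phi$, $\phi'$, $\phi''$, $\phi'''$ are continuous and bounded, then
\begin{equation}\label{kato}
\frac d{dt}\int\phi v^2=\int\big(\p_t\phi+\phi'''-A\phi'+A'\phi\big)v^2-3\int\phi'(v')^2+2\la\phi v,h\ra .
\end{equation}
To check it at this regularity, mollify the equation in space, integrate by parts, and pass to the limit using that $(Av)'+h$ is continuous in $L^2$.

\section{Approximate solution}\label{s:app}

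\subsection{Definition and main properties}
Write $u(t,x)=w(t,y)$ with $y=x-t$, and let $H=E+\frac12M$. Equation \eqref{gkdv} becomes the autonomous equation
\begin{equation}\label{w}
\p_tw=\p_y\nabla H(w),\qquad\nabla H(w)=-w''+w-f(w),
\end{equation}
which preserves $M$ and $H$. For $\Gamma=(z_1,z_2)\in\R^2$ we set
\[z=z_1-z_2,\qquad b=ce^{-z/2}.\]
The distance $z$ will always be large, and $b$ will turn out to be close to $1/t$. Let
\begin{gather*}
R_1=Q(\cdot-z_1),\qquad R_2=\sigma Q(\cdot-z_2),\qquad R=R_1+R_2,\qquad D=R_1-R_2,\\
Y=\Lambda Q(\cdot-z_1)-\sigma\Lambda Q(\cdot-z_2).
\end{gather*}
The approximate solution is
\[V=V(\Gamma)=R+bY .\]
We denote the linearized operator and the interaction term by
\[\LL=-\p_y^2+1-f'(R),\qquad G=f(R)-f(R_1)-f(R_2)=-\nabla H(R).\]

\begin{proposition}[Properties of the approximate solution]\label{prop:V}
The following hold for $z$ large.
\begin{enumerate}[\rm(a)]
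\item Interaction estimates. For $j,k\in\{1,2\}$,
\begin{gather}
|\la R_1,Y\ra-\kappa|+|\la R_2,Y\ra+\kappa|+|\la R_j',Y\ra|+|\la R_j',R_k\ra|+|\la R_1,R_2\ra|\lesssim b^{3/2},\label{prod}\\
\|\LL R_j'\|_{L^2}+\|\LL Y+D\|_{L^2}\lesssim b^{3/2},\qquad\|G\|_{L^2}\lesssim b^2 .\label{LG}
\end{gather}
\item Force between the solitons.
\begin{equation}\label{force}
\la G,D'\ra=-2\kappa b^2+O(b^3).
\end{equation}
\item Mass and energy. If $\|\e\|_{H^1}\leq b$, then
\begin{align}
M(V+\e)&=2M(Q)+2\la\e,R\ra+O(b^{3/2}),\label{mass}\\
H(V+\e)&=2H(Q)-b\la\e,D\ra+\tfrac12\la\LL\e,\e\ra+O(b^3).\label{energy}
\end{align}
\item Coercivity. For all $\e\in H^1$,
\begin{equation}\label{coer2}
\la\LL\e,\e\ra\geq\frac\lambda2\|\e\|_{H^1}^2-\frac1\lambda\sum_{j=1}^2\sum_{g\in\ZZ}\la\e,g(\cdot-z_j)\ra^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:V}}
By translation we may assume that $z_1=-z_2=z/2$.

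(a) The functions $Q$, $\Lambda Q$ and their derivatives are $O(e^{-7|y|/8})$. For any two of them, $g$ and $\tilde g$, we thus have
\begin{equation}\label{overlap}
|g(y-z_1)\tilde g(y-z_2)|\lesssim e^{-3z/4}e^{-|y-z_1|/8}\lesssim b^{3/2}e^{-|y-z_1|/8}.
\end{equation}
Together with \eqref{id}, parity and $|f'(R)-f'(R_j)|\lesssim|R_{3-j}|$, this gives \eqref{prod} and the first part of \eqref{LG}. The second part follows from
\[|G|=\Big|\int_0^{R_1}\!\!\int_0^{R_2}f''(r+s)\,dr\,ds\Big|\lesssim|R_1R_2|\,(|R_1|+|R_2|)\lesssim e^{-z}(|R_1|+|R_2|).\]

(b) The function $D'-\sgn(y)R'$ equals $-2R_2'$ for $y>0$ and $2R_1'$ for $y<0$, so its $L^2$ norm is $O(b)$. Moreover $2GR'=\big((R')^2-R^2+2F(R)\big)'$. Hence
\[\la G,D'\ra=\int\sgn(y)\,GR'+O(b^3)=R(0)^2-R'(0)^2-2F(R(0))+O(b^3).\]
Here $R(0)=(1+\sigma)Q(z/2)$ and $R'(0)=(\sigma-1)Q'(z/2)$. By \eqref{asy}, the right-hand side is $4\sigma c_Q^2e^{-z}+O(b^3)$, and \eqref{kc} gives \eqref{force}.

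(c) Let $\eta=bY+\e$, so that $\|\eta\|_{H^1}\lesssim b$. Expanding $M(R+\eta)$ and using \eqref{prod}, we get \eqref{mass}. Next, $\p_zR=-\frac12D'$, so $\p_zH(R)=\frac12\la G,D'\ra$. Integrating \eqref{force} from $z$ to $+\infty$, we find
\[H(R)=2H(Q)+\kappa b^2+O(b^3).\]
By Taylor's formula and (a),
\[H(R+\eta)-H(R)=-\la G,\eta\ra+\tfrac12\la\LL\eta,\eta\ra+O(b^3)=-\kappa b^2-b\la\e,D\ra+\tfrac12\la\LL\e,\e\ra+O(b^3).\]
The sum of these two identities is \eqref{energy}.

(d) Fix, for the rest of the paper, a smooth function $\chi:\R\to[-1,1]$ with $\chi(s)=\sgn s$ for $|s|\geq\frac14$. Let $\theta=\frac\pi4(1+\chi(y/z))$, $\e_1=\e\sin\theta$ and $\e_2=\e\cos\theta$. Then
\[\e_1^2+\e_2^2=\e^2,\qquad(\e_1')^2+(\e_2')^2=(\e')^2+(\theta')^2\e^2,\qquad|\theta'|\lesssim1/z .\]
Also $\e_j=\e$ for $|y-z_j|\leq z/4$, and $\e_j=0$ for $|y-z_{3-j}|\leq z/4$. Therefore, as $z\to+\infty$,
\[\la\LL\e,\e\ra=\sum_{j=1}^2\int\big((\e_j')^2+\e_j^2-f'(R_j)\e_j^2\big)+o(1)\|\e\|_{L^2}^2,\]
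and $\la\e_j-\e,g(\cdot-z_j)\ra=o(1)\|\e\|_{L^2}$ for $g\in\ZZ$. It remains to apply \eqref{coer} to $\e_j(\cdot+z_j)$ for $j=1,2$. \qed

\subsection{Modulation around the approximate solution}
Given $w$ and $\Gamma$, we write
\[w=V+\e=R+\eta,\qquad\eta=bY+\e .\]
Then
\begin{equation}\label{grad}
\nabla H(w)=\LL\eta-G-N,\qquad N=f(R+\eta)-f(R)-f'(R)\eta .
\end{equation}
If $\|\e\|_{H^1}\leq b$, then $\|\eta\|_{H^1}\lesssim b$, and Taylor's formula and \eqref{LG} give
\begin{gather}
N=\tfrac12f''(R)\eta^2+O(|\eta|^3),\qquad\|N\|_{L^2}\lesssim b^2,\label{N}\\
\nabla H(w)=-bD+\LL\e+O_{L^2}(b^2).\label{grad2}
\end{gather}

\begin{lemma}[Modulation of the positions]\label{lem:mod}
There is $\omega_0>0$ with the following property. Let $w$ be an $H^1$ solution of \eqref{w}, and let $\Gamma(0)$ be such that, at $t=0$, we have $b+\|\e\|_{H^1}<\omega_0$ and
\begin{equation}\label{ortho}
\la\e,R_1'\ra=\la\e,R_2'\ra=0 .
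\end{equation}
Then $\Gamma(0)$ extends to a $\CC^1$ function $\Gamma(t)$ for which \eqref{ortho} holds. The pair $(w,\Gamma)$ can be continued as long as $b+\|\e\|_{H^1}$ stays below $\omega_0$, and on compact time intervals it depends continuously on $(w(0),\Gamma(0))$. At any time when $\|\e\|_{H^1}\leq b$,
\begin{equation}\label{mod}
|\dot z_1-b|+|\dot z_2+b|\lesssim\|\e\|_{H^1}+b^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{w}, the quantities $\la w-V,R_j'\ra$ are constant in time if and only if
\begin{equation}\label{sys}
\sum_{k=1}^2B_{jk}\dot z_k=\la\nabla H(w),R_j''\ra\quad(j=1,2),\qquad B_{jk}=-\la\p_{z_k}V,R_j'\ra-\delta_{jk}\la\e,R_j''\ra .
\end{equation}
Since $\p_{z_k}V=-R_k'+O_{L^2}(b)$, we have $B=\|Q'\|_{L^2}^2\mathrm{Id}+O(b+\|\e\|_{H^1})$. For $\omega_0$ small, \eqref{sys} is therefore a differential equation for $\Gamma$ in the region $b+\|\e\|_{H^1}<\omega_0$. Its vector field is bounded, continuous in $(w,\Gamma)\in H^1\times\R^2$ and locally Lipschitz in $\Gamma$. In this region $w$ is bounded in $H^1$. The Cauchy--Lipschitz theorem and the Cauchy theory for $w$ give all the claims but the last. Finally, by \eqref{grad2} and \eqref{overlap},
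\[\la\nabla H(w),R_j''\ra=(-1)^{j-1}b\,\|Q'\|_{L^2}^2+O(\|\e\|_{H^1}+b^2),\]
and \eqref{mod} follows from \eqref{sys}.
\end{proof}

In these variables, equation \eqref{w} reads
\begin{equation}\label{eta}
\p_t\eta=S',\qquad S=\dot z_1R_1+\dot z_2R_2+\LL\eta-G-N .
\end{equation}

\section{Backward uniform estimates}\label{s:uni}

\begin{proposition}[Uniform estimates]\label{prop:uni}
There are $t_0,C>0$, times $T_n\to+\infty$ and solutions $w_n\in\CC([t_0,T_n],H^1)$ of \eqref{w} such that
\begin{equation}\label{uni}
\big\|w_n(t)-Q(\cdot-\log(ct))-\sigma Q(\cdot+\log(ct))\big\|_{H^1}\leq Ct^{-1/5}\qquad\text{for all }t\in[t_0,T_n].
\end{equation}
\end{proposition}

We prescribe the data at time $0$, solve backward until $b$ reaches a small fixed value $b_0$, and only then choose the origin of time. For a large integer $n>1/b_0$, let
\[z_1(0)=-z_2(0)=\log(cn),\qquad\text{so that}\quad b(0)=1/n .\]
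Let $w$ be the solution of \eqref{w} with $w(0)=V(\Gamma(0))+\e^{in}$, where $\|\e^{in}\|_{H^1}\leq n^{-6/5}$ and
\begin{equation}\label{data}
\la\e^{in},R_j(0)\ra=\la\e^{in},R_j'(0)\ra=0\qquad(j=1,2).
\end{equation}
We decompose $w$ by Lemma~\ref{lem:mod}. No implicit constant below depends on $b_0$, $n$ or $\e^{in}$.

\subsection{Proof of the uniform estimates in sub-critical cases}
For $p<5$ we shall take $\e^{in}=0$. This choice and the assumption $p<5$ are used only in \S\ref{ss:end}. Everything before it also holds for $p>5$.

\subsubsection{Bootstrap bounds}
We work on an interval $[T,0]$ on which the decomposition is defined and
\begin{equation}\label{boot}
b\leq b_0,\qquad\|\e\|_{H^1}\leq b^{6/5}.
\end{equation}
By \eqref{mod} and $\dot b=-\frac12b\dot z$,
\begin{equation}\label{speed}
|\dot z_1-b|+|\dot z_2+b|\lesssim b^{6/5},\qquad\frac d{dt}\Big(\frac1b\Big)=1+O(b^{1/5})\in\Big[\frac12,2\Big],
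\end{equation}
provided that $b_0$ is small. Thus $T\geq-2n$, the function $b$ decreases and $z$ increases. Since $b^2\leq-2\dot b$, we have
\begin{equation}\label{int}
\int_t^0b^{1+\gamma}\,ds\leq\frac2\gamma\,b(t)^\gamma\qquad\text{for all }\gamma>0,\ t\in[T,0].
\end{equation}
In particular, integrating $|\dot z_1+\dot z_2|\lesssim b^{6/5}$ gives
\begin{equation}\label{center}
|z_1+z_2|\lesssim b^{1/5}.
\end{equation}
We shall often use that $b^{1/10}\lesssim1/z$, and hence $b^{5/2}\lesssim b^{12/5}/z$.

\subsubsection{Control of the modulation equations}
Define the weights
\[\phi(t,y)=\chi(y/z),\qquad\Theta(t,y)=\sech(by)\int_{-\infty}^yY,\]
and the corrected speed and distance
\[\mu=\frac1{2\kappa}\Big(\la\eta,D\ra+\frac12\int\phi\,\eta^2\Big),\qquad q=z+\frac1\kappa\la\eta,\Theta\ra .\]
The primitive of $Y$ is bounded, so $\|\Theta\|_{L^2}\lesssim b^{-1/2}$. With \eqref{prod}, this gives
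\begin{equation}\label{close}
\mu=b+\frac1{2\kappa}\la\e,D\ra+O(b^2),\qquad q=z+O(b^{1/2}).
\end{equation}

\begin{lemma}[Corrected modulation equations]\label{lem:corr}
On $[T,0]$,
\[|\dot q-2\mu|\lesssim b^{3/2},\qquad|\dot\mu+b^2|\lesssim b^{12/5}/z .\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Equation of $q$. We have
\begin{align*}
\Theta'-Y&=(\sech(by)-1)Y+b\sech'(by)\int_{-\infty}^yY,\\
\p_t\Theta&=\dot b\,y\sech'(by)\int_{-\infty}^yY-\sech(by)\big(\dot z_1\Lambda Q(y-z_1)-\sigma\dot z_2\Lambda Q(y-z_2)\big).
\end{align*}
Here $|\sech(by)-1|\leq b|y|$, and \eqref{speed}, \eqref{center} give $|z_j|\leq z$, $|\dot z_j|\lesssim b$, $|\dot b|\lesssim b^2$. Therefore
\[\|\Theta'-Y\|_{H^1}\lesssim bz+b^{1/2}\lesssim b^{1/2},\qquad\|\p_t\Theta\|_{L^2}\lesssim b^{1/2}.\]
Since $\|\eta\|_{H^1}+\|S\|_{H^{-1}}\lesssim b$, we deduce from \eqref{eta}, and then from \eqref{prod}, \eqref{LG}, \eqref{N}, that
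\[\frac d{dt}\la\eta,\Theta\ra=-\la S,Y\ra+O(b^{3/2})=-\kappa\dot z+\la\eta,D\ra+O(b^{3/2}).\]
As $\la\eta,D\ra=2\kappa\mu+O(b^2)$, this is the first estimate.

\smallskip
\textbf{Step 2.} Equation of $\mu$. By \eqref{ortho} and \eqref{prod}, $\la\eta,R_j'\ra=O(b^{5/2})$, so $\la\eta,\p_tD\ra=O(b^{7/2})$. Using \eqref{eta}, \eqref{prod}, \eqref{LG}, and then \eqref{force}, \eqref{N}, we obtain
\begin{equation}\label{lin}
\frac d{dt}\la\eta,D\ra=\la G+N,D'\ra+O(b^{5/2})=-2\kappa b^2+\frac12\int f''(R)D'\eta^2+O(b^{5/2}).
\end{equation}
The last integral will be cancelled by the quadratic part of $\mu$. Apply \eqref{kato} to $v=\eta$, with
\[A=1-f'(R),\qquad h=\dot z_1R_1'+\dot z_2R_2'-(G+N)' .\]
We examine the terms in turn. First, $|\p_t\phi|\lesssim b$, so this term contributes $O(b^3)$. Next, $\phi'$ and $\phi'''$ are $O(1/z)$ and are supported in $|y|\leq z/4$. By \eqref{center}, this set is at distance at least $z/4-1$ from $z_1$ and $z_2$. The terms containing $\phi'$ or $\phi'''$ are thus bounded by a constant times
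\[\frac1z\Big(\|\e\|_{H^1}^2+b^2\|Y\|_{H^1(|y|\leq z/4)}^2\Big)\lesssim\frac1z\big(b^{12/5}+b^2e^{-z/4}\big)\lesssim\frac{b^{12/5}}z .\]
For the same reason, $\phi R_1'-R_1'$ and $\phi R_2'+R_2'$ are $O(e^{-z/4})=O(b^{1/2})$ in $L^2\cap L^\infty$. It follows that
\begin{align*}
\la\phi\eta,h\ra&=\sum_{j=1}^2\dot z_j\la\eta,\phi R_j'\ra+\la(\phi\eta)',G+N\ra=O(b^{5/2}),\\
\int A'\phi\,\eta^2&=-\int f''(R)\,\phi R'\,\eta^2=-\int f''(R)D'\eta^2+O(b^{5/2}).
\end{align*}
Altogether,
\[\frac12\frac d{dt}\int\phi\,\eta^2=-\frac12\int f''(R)D'\eta^2+O(b^{12/5}/z).\]
Adding this to \eqref{lin} gives the second estimate.
\end{proof}

\subsubsection{Energy estimate}

\begin{proposition}[Control of the remainder]\label{prop:energy}
There is $C_0\geq1$, depending only on $p$, such that on $[T,0]$
\begin{equation}\label{key}
\|\e\|_{H^1}^2\leq C_0\Big(\frac{b^{12/5}}z+\|\e^{in}\|_{H^1}^2+\sum_{j,\pm}\la\e,Z^\pm(\cdot-z_j)\ra^2\Big).
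\end{equation}
The last sum is omitted if $p<5$.
\end{proposition}

\begin{proof}
Consider the two-body energy $\FF=\mu^2-c^2e^{-q}$. By \eqref{close}, we have $0<\mu\leq2b$ and $c^2e^{-q}=b^2+O(b^{5/2})$. Lemma~\ref{lem:corr} then gives
\[\dot\FF=2\mu\,(\dot\mu+c^2e^{-q})+c^2e^{-q}(\dot q-2\mu)=O(b^{17/5}/z).\]
By \eqref{data} and \eqref{close}, $\FF(0)=O(b(0)^{5/2})$. We integrate over $[t,0]$, using \eqref{int} and the monotonicity of $b$ and $z$, and find $|\FF|\lesssim b^{12/5}/z$. Hence $b|\mu-b|\leq|\mu^2-b^2|\lesssim b^{12/5}/z$. By \eqref{close} again,
\begin{equation}\label{eD}
|\la\e,D\ra|\lesssim b^{7/5}/z .
\end{equation}
Now $M(w)$ and $H(w)$ take the same values at times $t$ and $0$. From \eqref{mass}, \eqref{energy}, \eqref{data} and $b(0)\leq b(t)$, we get
\begin{equation}\label{cons}
|\la\e,R\ra|\lesssim b^{3/2},\qquad\la\LL\e,\e\ra=2b\la\e,D\ra+O\big(b^3+\|\e^{in}\|_{H^1}^2\big).
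\end{equation}
By \eqref{eD} and \eqref{cons}, we have $\la\e,R_j\ra^2\lesssim b^{14/5}$ for $j=1,2$, and $\la\LL\e,\e\ra\lesssim b^{12/5}/z+\|\e^{in}\|_{H^1}^2$. Inserting these bounds and \eqref{ortho} in \eqref{coer2} proves \eqref{key}.
\end{proof}

\subsubsection{End of the proof of Proposition \ref{prop:uni} for $p<5$}\label{ss:end}
\mbox{}

\textbf{Step 1.} Closing the bootstrap. Take $\e^{in}=0$. Choose $b_0<\omega_0/2$ so small that $C_0/z\leq\frac14$ whenever $b\leq b_0$. Let $T^*\geq-2n$ be the infimum of the times $T$ such that \eqref{boot} holds on $[T,0]$. By Lemma~\ref{lem:mod}, the solution and its decomposition extend beyond $T^*$, so one of the two bounds in \eqref{boot} is an equality at $T^*$. By \eqref{key}, $\|\e\|_{H^1}\leq\frac12b^{6/5}$ on $[T^*,0]$. Therefore
\begin{equation}\label{goal}
\text{\eqref{boot} holds on }[T^*,0]\quad\text{and}\quad b(T^*)=b_0 .
\end{equation}

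\textbf{Step 2.} Choice of the origin of time. We show that \eqref{goal} implies \eqref{uni}, for any $p$. Translate time so that $T^*$ becomes $t_0:=1/b_0$. Call $w_n$ the translated solution and $[t_0,T_n]$ the translated interval. Since $1/b(t_0)=t_0$, integrating \eqref{speed} from $t_0$ gives first $t/2\leq1/b(t)\leq2t$, and then
\[1/b(t)=t+O(t^{4/5}).\]
In particular $T_n\geq n/2$, and $z/2=\log(c/b)=\log(ct)+O(t^{-1/5})$. With \eqref{center}, we obtain
\[|z_1-\log(ct)|+|z_2+\log(ct)|\lesssim t^{-1/5}.\]
As $\|w_n-R\|_{H^1}\lesssim b\lesssim1/t$, estimate \eqref{uni} follows. \qed

\subsection{Proof of the uniform estimates in super-critical cases}
Let $p>5$. By Step 2 above, it suffices to find, for each large $n$, some $\e^{in}$ and $T^*$ for which \eqref{goal} holds. Define $a^\pm=(a_1^\pm,a_2^\pm)\in\R^2$ by
\[a_j^\pm=b^{-6/5}\la\e,Z_j^\pm\ra,\qquad Z_j^\pm=Z^\pm(\cdot-z_j).\]

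\begin{lemma}[Exponential modes]\label{lem:a}
At any time when \eqref{boot} holds, $\dot a^\pm=\mp e_0a^\pm+O(1/z)$.
\end{lemma}

\begin{proof}
By \eqref{speed}, $\p_t(bY)=O_{L^2}(b^2)$ and $\la\e,\p_tZ_j^\pm\ra=O(b^2)$. So \eqref{eta}, \eqref{grad} and \eqref{grad2} give
\[\frac d{dt}\la\e,Z_j^\pm\ra=-\big\la(\dot z_1-b)R_1+(\dot z_2+b)R_2+\LL\e,\,\p_yZ_j^\pm\big\ra+O(b^2).\]
We have $\la R_j,\p_yZ_j^\pm\ra=0$. Since $Z^\pm$ is a Schwartz function, $R_{3-j}\,\p_yZ_j^\pm$ is $O(1/z)$ in $L^1\cap L^2$. In particular $\LL\p_yZ_j^\pm=\pm e_0Z_j^\pm+O_{L^2}(1/z)$, by \eqref{Z}. In view of \eqref{boot} and \eqref{speed}, the right-hand side above is $\mp e_0\la\e,Z_j^\pm\ra+O(b^{6/5}/z)$. Differentiating the factor $b^{-6/5}$ adds only $O(b)$ to $\dot a_j^\pm$.
\end{proof}

Consider the eight functions $g(\cdot-z_j(0))$, where $g\in\ZZ$ and $j=1,2$. As $n\to+\infty$, their Gram matrix tends to an invertible matrix, because $\ZZ$ is linearly independent. For $n$ large and $\alpha\in\R^2$, their span thus contains a unique $\e^{in}$ satisfying \eqref{data}, $a^+(0)=\alpha$ and $a^-(0)=0$. It is linear in $\alpha$, and
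\[\|\e^{in}\|_{H^1}\leq C_1|\alpha|\,n^{-6/5},\qquad C_1=C_1(p).\]
Fix $\delta>0$ such that $C_0(C_1^2+2)\delta^2\leq\frac14$. Then choose $b_0$ as in \S\ref{ss:end}, and also so small that, by Lemma~\ref{lem:a},
\begin{equation}\label{trans}
\pm\frac d{dt}|a^\pm|^2<0\qquad\text{whenever \eqref{boot} holds and }|a^\pm|=\delta .
\end{equation}
For $|\alpha|\leq\delta$, let $T^*=T^*(\alpha)\in[-2n,0]$ be the infimum of the times $T$ such that
\begin{equation}\label{boot2}
b\leq b_0,\qquad\|\e\|_{H^1}\leq b^{6/5},\qquad|a^-|\leq\delta,\qquad|a^+|\leq\delta\qquad\text{on }[T,0].
\end{equation}
As before, the decomposition extends beyond $T^*$, and one of these four bounds is an equality at $T^*$. The second bound is strict on $[T^*,0]$, since \eqref{key} and $1/n\leq b$ give $\|\e\|_{H^1}^2\leq\frac12b^{12/5}$. So is the third: $a^-(0)=0$, and if $|a^-(t)|=\delta$ for some $t\in[T^*,0)$, then \eqref{trans} would give $|a^-|>\delta$ just after $t$.

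Suppose that $b(T^*(\alpha))<b_0$ for all $|\alpha|\leq\delta$. As $b$ decreases, the first bound is then strict on $[T^*,0]$ too, and so $|a^+(T^*)|=\delta$. By \eqref{trans},
\[|a^+|<\delta\ \text{ on }(T^*,0],\qquad|a^+|>\delta\ \text{ just before }T^* .\]
In particular $T^*(\alpha)=0$ if $|\alpha|=\delta$. Moreover, for small $\tau>0$, all the bounds in \eqref{boot2} are strict on the (possibly empty) interval $[T^*+\tau,0]$, and the last one fails at $T^*-\tau$. By continuous dependence, both properties persist at the same times when $\alpha$ is slightly perturbed. Hence $T^*$ is continuous in $\alpha$. The map $\alpha\mapsto a^+(T^*(\alpha))$ is then a continuous retraction of the disc $\{|\alpha|\leq\delta\}$ onto its boundary, which Brouwer's theorem forbids. So \eqref{goal} holds for some $\alpha$, and Proposition~\ref{prop:uni} is proved. \qed

\section{Construction of the solution}\label{s:con}

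We need the weak continuity of the flow. This property is well known, and it follows quickly from \eqref{strich} and \eqref{kato}.

\begin{lemma}[Weak continuity]\label{lem:weak}
Let $w_n,w\in\CC([t_0,t_1],H^1)$ be solutions of \eqref{w}, uniformly bounded in $H^1$. If $w_n(t_0)\rightharpoonup w(t_0)$ weakly in $H^1$, then $w_n(t_1)\rightharpoonup w(t_1)$ weakly in $H^1$.
\end{lemma}

\begin{proof}
The difference $v_n=w_n-w$ solves $\p_tv_n+v_n'''=(A_nv_n)'$, where $A_n=1-\int_0^1f'(w+sv_n)\,ds$. The functions $A_n$ are uniformly bounded, and $|A_n'|\lesssim|w'|+|w_n'|$. By \eqref{strich}, the integrals $\int_{t_0}^{t_1}\|A_n'\|_{L^\infty}\,dt$ are bounded. For $0<\rho<1$, identity \eqref{kato} with $\phi=\sech(\rho y)$ gives
\[\frac d{dt}\int\phi\,v_n^2\leq\|A_n'\|_{L^\infty}\int\phi\,v_n^2+C\rho,\]
with $C$ independent of $n$ and $\rho$. By Rellich's theorem and the decay of $\phi$, we have $\int\phi\,v_n(t_0)^2\to0$. Gronwall's lemma now yields
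\[\limsup_{n\to+\infty}\int_{|y|\leq1/\rho}v_n(t_1)^2\lesssim\rho .\]
Letting $\rho\to0$, we see that $v_n(t_1)\to0$ in $L^2_{\rm loc}$. This sequence is bounded in $H^1$, so it tends weakly to $0$ in $H^1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $w_n$ be given by Proposition~\ref{prop:uni}. By \eqref{uni}, these solutions are uniformly bounded in $H^1$. Along a subsequence, $w_n(t_0)$ converges weakly to some $w_0\in H^1$. Let $w$ be the solution of \eqref{w} with $w(t_0)=w_0$, on its maximal forward interval $[t_0,T_+)$. For each $t\in[t_0,T_+)$, Lemma~\ref{lem:weak} gives $w_n(t)\rightharpoonup w(t)$. By \eqref{uni} and the weak lower semicontinuity of the norm,
\[\big\|w(t)-Q(\cdot-\log(ct))-\sigma Q(\cdot+\log(ct))\big\|_{H^1}\leq Ct^{-1/5}.\]
Thus $w$ is bounded in $H^1$, and $T_+=+\infty$. The function $u(t,x)=w(t,x-t)$ is the required solution of \eqref{gkdv}.
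\end{proof}

\end{document}
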